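\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\begin{document}

\begin{center}
{\Large\bf Finite Flows for Yang-Mills Theories\\ \medskip
in Axial Gauges to All Loop Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a Wilsonian flow for Yang-Mills theory in axial gauges which is finite at every order of perturbation theory. The standard positive regulators fail this test: their one-loop flow of the gluon two-point function is ultraviolet divergent, however fast they decay. The divergence disappears for a regulator which moves the spurious double pole to one side of the real axis. With twisted boundary conditions, which screen the physical infrared singularities, the cut-off can be removed in all vertex functions. In dimensional regularisation the flow obeys the modified Ward identity, and its gauge-invariant correlators converge to those of the Landau gauge at all orders.
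\end{abstract}

{\bf 1.} Axial gauges describe a non-Abelian gauge theory without ghosts, but their propagator has a double pole at $np=0$. The treatment of this pole affects physical results. The principal value, for example, gives the wrong Wilson loop at order $g^4$ \cite{CCM}. One can avoid the pole by fixing the residual gauge freedom, at the expense of translation invariance \cite{CCM,LMR}.

Litim and Pawlowski \cite{LP98} proposed to let a Wilsonian infrared cut-off $k$ deal with the pole. They showed that the regularised tree-level propagator is finite at $np=0$, and they derived a modified Ward identity (mWI) compatible with the flow. What happens inside loops has remained controversial. For a mass-like cut-off, Simionato \cite{Sim} found one-loop graphs which diverge as $k\to0$, and Panza and Soldati \cite{PS} found that the Wilson loop diverges at order $g^4$. Both papers concluded that the Wilsonian axial gauge fails in perturbation theory. Litim and Pawlowski \cite{LP02} argued that rapidly decaying regulators cure the problem. Their argument assumes that the field-independent part of the flow bounds the rest.

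In this Letter we show that this assumption fails at one loop. We then give a different regulator, for which the flow is finite at all orders and has the correct limit $k\to0$. The result of \cite{LP98} on the tree-level propagator is thereby extended to every vertex function and every loop order.

At $k=0$ our regulator leaves behind a Euclidean form of the generalised Mandelstam-Leibbrandt prescription \cite{ML,GKL}, from which we take the idea of using a second direction. That prescription has passed Wilson loop tests up to order $g^4$ \cite{HLT}. Formal arguments relating axial to covariant gauges are given in \cite{CT,JM}, and Nguyen \cite{Ngu} proved an all-order equivalence in two dimensions. In four dimensions, the review \cite{Lan} regards it as unknown whether any treatment of the temporal gauge is correct for all calculations. The main new ingredient below is a bound on arbitrary products of spurious poles which is uniform in their distance from the real axis.

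\medskip
{\bf 2.} We first fix the notation. The gauge group is $SU(N)$, and the Euclidean action is
\begin{equation}
S_A+S_{\rm gf}=\frac14\int d^4x\,F^a_{\mu\nu}F^a_{\mu\nu}+\frac1{2\xi}\int d^4x\,(nA^a)^2 .
\end{equation}
Gauge transformations read $\delta_\omega A=D\omega=\partial\omega+g[A,\omega]$, with $[A,\omega]^a=f^{abc}A^b\omega^c$. The parameter $\xi\ge0$ is constant, and $\xi=0$ is understood as a limit. The real unit vector $n$ defines the $0$-axis, so that $p=(p_0,\bp)$. In dyadic notation we set $\Pi_L=\bp\bp/\bp^2$ and $\Pi_T=1-nn-\Pi_L$. The kinetic operator and its inverse are
\begin{equation}\label{P}
K=p^2-pp+\frac{nn}{\xi},\qquad
P=\frac{\Pi_T}{p^2}+\frac{\Pi_L+\xi\,pp}{p_0^2}.
\end{equation}
The factors $1/\bp^2$ cancel in $P$, which is a polynomial divided by $p^2p_0^2$.

Adding $\frac12\int AR_kA$ to the action leads to the flow $\dot\Gamma_k=\frac12\Tr\dot R_k(\Gamma_k^{(2)}+R_k)^{-1}$, where the dot denotes $k\partial_k$ \cite{Wet,LP98}. We write $\Gamma_k=\frac12\int AKA+V_k$ and $P_k=(K+R_k)^{-1}$. Up to a field-independent term the flow is
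\begin{equation}\label{flow}
\dot V_k=\frac12\Tr\Big\{\dot P_k\,V_k^{(2)}\big(1+P_kV_k^{(2)}\big)^{-1}\Big\}.
\end{equation}
Throughout, $V_k$ is a formal power series in $g$ starting at order $g$.

\medskip
{\bf 3.} Consider first the standard choice of \cite{LP98,LP02}, namely $\xi=0$ and $R_{k,\mu\nu}=R\,\delta_{\mu\nu}$ with $R=p^2r(p^2/k^2)$. Let $R$ be positive, continuously differentiable and non-increasing in $p^2$, with $\dot R$ bounded and integrable at large $p$. This includes $r(y)=1/(\exp y^m-1)$ for all $m\ge1$. We claim the following.

\medskip\noindent
(A) {\it For every such regulator, the one-loop flow of the two-point function is infinite at all momenta $q$ with $0<2q_0^2<\bq^2$.}
\medskip

Only the spatial components of $A$ propagate. Let $H=H_0+H_1+H_2$ be the Hessian of $\frac14\int F_{ij}^aF_{ij}^a$, ordered in powers of $A$. Then $H_0=\bp^2\Pi_T$ and $P_k^{-1}=H_0+p_0^2+R$. Take $A_i^a=2\eta_i\theta^a\cos qx$, with unit vectors $\theta$ and $\eta\perp\bq$. Per unit volume, the term of order $g^2A^2$ in (\ref{flow}) is
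\begin{equation}\label{one}
\dot V_k=\frac12\int\!\frac{d^4p}{(2\pi)^4}\,\dot R
\left[\frac{\sum_T{\cal M}(e)}{(p^2+R)^2}+\frac{\sum_L{\cal M}(e)}{(p_0^2+R)^2}\right],
\end{equation}
where ${\cal M}(e)=\langle e,(H_1P_kH_1-H_2)e\rangle$. The sums run over transverse and longitudinal plane waves $e$ of momentum $p$ and unit amplitude. The scalar product is a space-time average.

The longitudinal sum can be computed exactly. The current $J=\delta(\frac14\int F_{ij}^aF_{ij}^a)/\delta A$ transforms covariantly, so $HD\omega=g[J,\omega]$. For our field $J=\bq^2A$. Write $e=\nabla\omega$ and $\chi=g[A,\omega]$. The terms of first and second order in $A$ give
\begin{equation}
H_1e=(\bq^2-H_0)\chi,\qquad H_2e=-H_1\chi .
\end{equation}
With $\psi=(\bq^2-\partial_0^2+R)\chi$ we have $H_1e=\psi-P_k^{-1}\chi$. Hence
\begin{equation}
{\cal M}(e)=\langle H_1e,P_kH_1e+\chi\rangle=\langle\psi,P_k\psi\rangle-\langle\chi,\psi\rangle .
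\end{equation}
The field $\chi$ consists of two plane waves with momenta $p\pm q$ and polarisation $\eta$. Summing over the colour of $e$, we obtain
\begin{equation}\label{ML}
\sum\nolimits_L{\cal M}(e)=\frac{g^2N}{\bp^2}\sum_\pm\Big[\nu_\pm^2\;\eta P_k(p\pm q)\eta-\nu_\pm\Big],
\end{equation}
with $\nu_\pm=\bq^2+(p_0\pm q_0)^2+R((p\pm q)^2)$.

Dropping the positive transverse part of $P_k$ gives a lower bound on each bracket. Its average over the directions of $\bp$ tends to $q^4/(3q_0^2)-q^2$ as $|\bp|\to\infty$ and $p_0\to0$. This limit is positive for the momenta in (A). The angular average of (\ref{ML}) therefore exceeds $c/\bp^2$, with $c>0$, in a region $|p_0|\le\delta$, $|\bp|\ge\rho$. All other contributions to (\ref{one}) are bounded from below, because ${\cal M}\ge-\|H_2\|$ and their weights are integrable.

It remains to integrate over $p_0$. From $\dot R=2R-2p^2\,dR/dp^2$ we get $\dot R\ge2R$, and both $R$ and $dR/dp^2$ vanish at infinity. Put $R_*=R(\bp^2)$. For large $\rho$, the function $R$ lies between $R_*/2$ and $R_*$ whenever $p_0^2\le R_*$. On this interval $\dot R/(p_0^2+R)^2\ge1/(4R_*)$. With an auxiliary cut-off $|\bp|\le\Lambda'$ we conclude that
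\begin{equation}\label{div}
\dot V_k\ \ge\ c'\int_\rho^{\Lambda'}\frac{d|\bp|}{\sqrt{R(\bp^2)}}-C,\qquad c'>0,
\end{equation}
with constants independent of $\Lambda'$. This proves (A).

Faster decay of $R$ only makes (\ref{div}) worse. The estimate of \cite{LP02} misses the divergence because the field-independent term has weight $\dot R/R^{1/2}$, whereas (\ref{one}) has weight $\dot R/R^{3/2}$.

\medskip
{\bf 4.} The divergence arises because the poles $p_0=\pm i\sqrt R$ pinch the contour at large $\bp$. We therefore move both to the same side. Bose symmetry requires this side to change under $p\to-p$, and we let the sign of $p_1$ select it. Define
\begin{equation}\label{defs}
R=\frac{p^2}{e^{p^2/k^2}-1},\qquad \epsilon=k\,e^{-p^2/k^2},\qquad w=p_0+i\,\epsilon\,\sgn p_1 ,
\end{equation}
and take the regulator
\begin{equation}\label{reg}
R_k=R\,(\Pi_T+nn)+(w^2-p_0^2)\,\Pi_L-(w-p_0)(n\bp+\bp n).
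\end{equation}
It satisfies $R_k(-p)=R_k(p)^T$, decays exponentially in $p$, and vanishes as $k\to0$.

In the plane spanned by $n$ and $\bp$, the operator $K+R_k$ is
\begin{equation}
\begin{pmatrix}\bp^2+1/\xi_k&-w|\bp|\\ -w|\bp|&w^2\end{pmatrix},\qquad \xi_k=\frac{\xi}{1+\xi R}.
\end{equation}
Its determinant is $w^2/\xi_k$, and so
\begin{equation}\label{Pk}
P_k=\frac{\Pi_T}{p^2+R}+\frac{\Pi_L+\xi_k\,\tilde p\tilde p}{w^2},\qquad \tilde p=(w,\bp).
\end{equation}
For $k>0$ this propagator is locally bounded, as in \cite{LP98}. It vanishes for $k\to\infty$ and tends to (\ref{P}) for $k\to0$. From now on $R_k$ and $P_k$ denote (\ref{reg}) and (\ref{Pk}).

\medskip
{\bf 5.} At $p_0=0$ the propagator (\ref{Pk}) still grows exponentially with $\bp$, and different lines of a graph have their poles on different sides. We now show that momentum conservation prevents any pinch.

Consider the independent momenta of a graph, external ones included. Collect their $0$-components in a vector $X$ and their $1$-components in a vector $Y$. The momentum of a line is a real linear form $\ell_j\neq0$ in the independent momenta, and the same form applies to each component. The spurious poles thus combine into
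\begin{equation}\label{T}
T=\prod_{j=1}^M\frac1{\ell_j(X)+i\sigma_j\epsilon_j},\qquad\sigma_j=\sgn\ell_j(Y).
\end{equation}
We allow arbitrary non-zero real forms, with repetitions. The widths $\epsilon_j>0$ may depend on all momenta and are smooth in $X$. The central estimate is
\begin{equation}\label{est}
\Big|\int\phi\,T\Big|\le C\,\|\phi\|,\qquad
\|\phi\|=\sum_{|a|\le M+1}\int|\partial_X^a\phi| .
\end{equation}
Here $\int$ runs over all momenta. The constant $C$ depends only on the forms and on an {\it upper} bound for the $X$-derivatives of the $\epsilon_j$ of orders $1$ to $M+2$. No lower bound on the widths is needed.

For the proof, let $\phi$ have compact support. The hyperplanes $\ell_j(Y)=0$ divide $Y$-space into finitely many open cones, on each of which the signs $\sigma_j$ are constant. Fix one cone and pick a point $v$ in it. Then $\sigma_j\ell_j(v)>0$ for all $j$, and after rescaling $v$ we have $\sigma_j\ell_j(v)\ge1$. We use $v$ as a direction in $X$-space.

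Write each pole as a Laplace integral:
\begin{equation}\label{lap}
T=\prod_j(-i\sigma_j)\int_{\mathbb R_+^M}ds\;e^{i\Theta},\qquad
\Theta=\sum_js_j\big(\sigma_j\ell_j(X)+i\epsilon_j\big).
\end{equation}
With $\partial_v=v\cdot\partial_X$ and $|s|=\sum_js_j$, the phase obeys
\begin{equation}
{\rm Im}\,\Theta\ge0,\qquad{\rm Re}\,\partial_v\Theta\ge|s|,\qquad
|\partial_v^a\Theta|\le C|s|\quad(1\le a\le M+2).
\end{equation}
It is therefore non-stationary, and we argue as in \cite{Hor}. For $|s|\ge1$ we insert $e^{i\Theta}=(i\partial_v\Theta)^{-1}\partial_ve^{i\Theta}$ and integrate by parts $M+1$ times. For $|s|\le1$ we use $|e^{i\Theta}|\le1$. This gives
\begin{equation}\label{dom}
\Big|\int dX\,\phi\,e^{i\Theta}\Big|\le\frac{C}{(1+|s|)^{M+1}}\sum_{a\le M+1}\int dX\,|\partial_v^a\phi| .
\end{equation}
Integrating over $s$ and the other momentum components, and summing over the cones, proves (\ref{est}). The proof is unchanged if the $2$- and $3$-components are discrete.

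We shall need three consequences.

\begin{itemize}
\item[(i)] The integral extends to all $\phi$ with $\|\phi\|<\infty$. It is the limit of ordinary integrals with a smooth ultraviolet cut-off, whatever the shape of that cut-off. By (\ref{dom}) and dominated convergence, it is continuous when the widths and their $X$-derivatives converge pointwise and boundedly. In particular it extends to vanishing widths. This is how poles $1/p_0$ are understood below.

\item[(ii)] Multiplying $\phi$ by a denominator of (\ref{T}) cancels that denominator. This is evident for positive width and follows from (i) for zero width. Any finite sum of terms $\phi T$ with sufficiently decaying $\phi$ can thus be brought to a common denominator. Its integral depends only on the sum as a function, so partial fractions are allowed. Linear changes of the independent momenta are also allowed, since they preserve the form of (\ref{T}).

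\item[(iii)] Suppose that each $\ell_j$ involves a loop momentum. Then (\ref{est}) holds for the loop integral alone, at fixed external momenta, locally uniformly away from finitely many hyperplanes in their $0$-components.
\end{itemize}

To prove (iii), call a set of forms exceptional if its span contains a non-zero form in the external momenta alone. Choose one such form for each exceptional set, and stay away from its zeros. For small $\delta$, the inequalities $|\ell_j(X)|\le\delta$ then cannot all hold on an exceptional set. Split each pole smoothly into a part supported in $|\ell_j(X)|\le\delta$ and a regular part, and absorb the regular parts into $\phi$. In each non-vanishing term the remaining poles form a non-exceptional set. Their values $\ell_j(v)$ are therefore also attained by a vector with vanishing external components. With this vector, the integrations by parts involve only loop momenta.

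\medskip
{\bf 6.} We can now solve the flow equation in four dimensions. As initial condition at a finite scale $\Lambda$ we allow any $V_\Lambda$ whose coefficients in $g$ are translation- and colour-invariant local polynomials. An example is the classical interaction with local counterterms.

At $k=0$ one also meets the physical singularity $1/p^2$, which is present in any gauge. We screen it gauge-invariantly by using the twisted tube of \cite{twist}. There $x_2$ and $x_3$ have period $L$ up to constant gauge transformations, which commute up to $e^{2\pi i/N}$. The momenta $p_0,p_1$ remain continuous, while
\begin{equation}
(p_2,p_3)\in\mu\,(\mathbb Z^2\setminus N\mathbb Z^2),\qquad\mu=2\pi/(NL).
\end{equation}
Colour factors become periodic functions on this lattice. Every line has $|\bp|\ge\mu$, and lines with identically vanishing momentum do not occur.

\medskip\noindent
(B) {\it On $\mathbb R^4$ and on the tube, the iterative solution of (\ref{flow}) exists at every order in $g$ for $0<k\le\Lambda$, without further regularisation. Its vertices are tempered distributions. They are finite functions of the external momenta $q_i$, smooth in the $nq_i$, outside finitely many hyperplanes in the $nq_i$. On the tube they converge as $k\to0$.}
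\medskip

Call a vertex admissible if it is given as a finite sum of loop integrals $\int dl\,\phi(q,l)\,T(q,l)$, possibly integrated over scales between $k$ and $\Lambda$, with two properties. First, every form in $T$ involves a loop momentum and has a width (\ref{defs}) at one of these scales. Second, uniformly in the scales,
\begin{equation}\label{adm}
|\partial_X^a\phi(q,l)|\le C_{ab}\,(1+|q|)^{c_a}(1+|l|)^{-b}\qquad\mbox{for all }a,b.
\end{equation}
Polynomials are admissible, with no loop momenta. By (\ref{est}) and (iii), admissible vertices have the regularity stated in (B). Derivatives with respect to $nq_i$ or $k$ merely raise the order of the poles.

A term on the right-hand side of (\ref{flow}) is a ring of vertices, joined by propagators $P_k$ and one $\dot P_k$. Suppose that the vertices are admissible, and insert their integral representations. Take the momentum $p$ of $\dot P_k$ as the new loop momentum. The poles of the new lines have the form (\ref{T}) and involve $p$. The old poles still involve their own loop momenta.

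The numerators of (\ref{Pk}) and their $p_0$-derivatives are polynomially bounded, since $\Pi_T$, $\Pi_L$ and $\sgn p_1$ do not depend on $p_0$. Every term of $\dot P_k$ contains $\dot R$ or $\dot\epsilon$, which decrease rapidly with all derivatives. Hence (\ref{adm}) holds with $l$ replaced by $(l,p)$. The ring is admissible, and so is its integral over the scale.

The usual induction \cite{Pol} now applies. At a given order in $g$, the flow of the $E$-point vertex involves only lower orders and the $(E+2)$-point vertex of the same order. Only finitely many vertices occur at each order. Proceeding upwards in the order and downwards in $E$, we obtain all of them as admissible vertices.

On the tube, $|p|\ge\mu$ implies
\begin{equation}\label{soft}
|\partial_{p_0}^af|\le C_{ab}\,k\,(1+|p|)^{-b}\qquad\mbox{for }f=R,\ \epsilon,\ \dot R,\ \dot\epsilon\mbox{ and }k\le\Lambda .
\end{equation}
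The factor $k$ compensates the measure $dk/k$, and all other bounds, including (\ref{est}), are uniform in $k$. The scale integrals therefore converge at $k=0$. This proves (B).

For the two-point function the only possible hyperplane is $q_0=0$. Its flow is thus finite, at all orders, at every momentum covered by (A). The construction is also continuous at $\xi=0$, where $nP_k=0$. The full propagator $G_k=(1+P_kV_k^{(2)})^{-1}P_k$ then obeys $nG_k=0$, so the fixed point $\xi=0$ found in \cite{LP98} is retained.

\medskip
{\bf 7.} We turn to gauge invariance, and to the question whether the limit $k\to0$ is Yang-Mills theory. This requires a gauge-invariant initial condition. We take the classical action on the tube in dimensional regularisation, with $\hat d=d-4$ additional non-compact directions.

Write $p=(\bar p,\hat p)$. The functions $R$ and $\epsilon$ depend on the four-dimensional part $\bar p$ only, while $\bp$ and the projectors refer to all $d-1$ directions orthogonal to $n$. External momenta are four-dimensional and are smeared with Schwartz functions. Let $\Gamma_k$ be the sum of one-particle irreducible graphs with classical vertices and propagator $P_k$. Differentiating its lines with respect to $k$ gives (\ref{flow}), graph by graph.

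\medskip\noindent
(C) {\it At every order in $g$, the graphs are meromorphic in $d$, with poles in a $k$-independent discrete set. Away from these poles they converge locally uniformly as $k\to0$. The functional $\Gamma_k$ obeys the mWI, and $\Gamma_0$ obeys the ordinary Ward identity. For gauge-invariant local polynomials $O_i$ and every $\xi\ge0$, the connected correlators satisfy}
\begin{equation}\label{equiv}
\lim_{k\to0}\,\langle O_1\cdots O_m\rangle_k=\langle O_1\cdots O_m\rangle_{\rm Landau}.
\end{equation}
{\it The same holds for each Laurent coefficient at $d=4$.}
\medskip

We first prove the identities and the convergence for sufficiently negative ${\rm Re}\,d$. The continuation follows in paragraph 8.

A graph is defined by integrating first over the $\hat p$, and then over the $\bar p$ as in paragraph 5. The first step is an ordinary massive vacuum integral. Its denominators are $p^2$, $p^2+R$ or $\bp^2$, each of the form $\hat p^2+m_j^2$ with $m_j\ge\mu$. It equals a finite sum of terms
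\begin{equation}\label{alpha}
c(d)\int\prod_jd\alpha_j\;Q(\alpha)\,U(\alpha)^{-\hat d/2-u}\,e^{-\sum_j\alpha_jm_j^2},
\qquad U=\sum_{\cal B}\prod_{j\in\cal B}\alpha_j .
\end{equation}
Here $c$ is entire, $Q$ is a monomial and $u$ an integer. The sum runs over the sets $\cal B$ of denominators whose momenta form a basis of the loop momenta. This integration is linear, is invariant under relabelling of loop momenta, and allows numerators to cancel denominators. It gives zero if a loop momentum occurs in no denominator \cite{BM}.

Split each propagator as
\begin{equation}\label{split}
P_k=P-P_kR_kP .
\end{equation}
We call the first term a free line; it has $m_j^2=\bar p_j^2$. We call the second a soft line; it carries a factor obeying (\ref{soft}).

Let $\gamma=-{\rm Re}\,\hat d/2-u>0$. Since $U^\gamma\le C\sum_{\cal B}\prod_{j\in\cal B}\alpha_j^\gamma$, the $\alpha$-integrals supply a factor $m_j^{-2\gamma}$ for each $j\in\cal B$. The coefficient of $T$ and its $X$-derivatives of a given order are therefore bounded by
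\begin{equation}
\sum_{\cal B}\prod_{j\in\cal B}(1+\bar p_j^2)^{-\gamma}
\end{equation}
times a polynomial whose degree is independent of $d$. For soft lines this decay comes from (\ref{soft}). As $\cal B$ is a basis, $\prod_{j\in\cal B}(1+\bar p_j^2)\ge c\,(1+l^2)/(1+q^2)$, where $l$ and $q$ are the four-dimensional loop and external momenta.

Hence $\|\phi\|<\infty$ for sufficiently negative ${\rm Re}\,d$, and the graph is holomorphic there. By (\ref{est}) and (\ref{soft}), graphs with a soft line are ${\cal O}(k)$. This proves convergence as $k\to0$.

By (ii), the complete integral respects every algebraic identity between integrands, as well as relabellings of loop momenta. The diagrammatic Schwinger-Dyson and Ward identities use nothing else: they follow from cancelling propagators against kinetic operators and from the invariance of the vertices \cite{tHV,BM}. The Jacobian terms vanish because their loop momentum occurs in no denominator. We may therefore apply the variation $\delta_\omega A$ to the expansion with $(K+R_k)P_k=1$. The Legendre transform gives the mWI of \cite{LP98},
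\begin{equation}\label{mWI}
\delta_\omega(\Gamma_k-S_{\rm gf})=\Tr(\Omega\,G_kR_k),\qquad\Omega A=g[A,\omega],
\end{equation}
now as an identity between well-defined integrals. Every graph on the right contains a factor $R_k$ and is ${\cal O}(k)$.

To identify the limit we interpolate between gauges, in the manner of Cheng and Tsai \cite{CT}. For $0\le\lambda\le1$ let
\begin{equation}
\beta=\lambda\,\frac{n}{p_0}+(1-\lambda)\,\frac{p}{p^2},\qquad\kappa=\frac{\lambda\,\xi}{p_0^2},
\end{equation}
so that $\beta\cdot p=1$. The BRST variation is $\delta_BA=Dc$, $\delta_Bc=-\frac g2[c,c]$, $\delta_B\bar c=B$, $\delta_BB=0$. Consider the action
\begin{equation}
S_\lambda=S_A+\delta_B\Psi_\lambda,\qquad
\Psi_\lambda=\int\bar c\,\Big(-i\beta\cdot A-\frac12\kappa B\Big).
\end{equation}
Inverting its quadratic part gives
\begin{equation}\label{Pl}
\langle AA\rangle=\frac{(1-p\beta)(1-\beta p)}{p^2}+\kappa\,pp,\qquad
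\langle AB\rangle=ip,\qquad\langle BB\rangle=0 ,
\end{equation}
where $p\beta$ and $\beta p$ are dyads. The ghost propagator is constant, and the ghost vertex carries a factor $\beta$.

These Feynman rules are polynomial in $\lambda$, and their only denominators are $p^2$ and $p_0$. The convergence proof and the algebraic rules above thus apply for all $\lambda$. For a product $O$ of gauge-invariant operators, differentiation of the Feynman rules and the BRST identity give
\begin{equation}
\partial_\lambda\langle O\rangle=-\langle O\;\delta_B\partial_\lambda\Psi_\lambda\rangle
=-\langle\delta_B(O\,\partial_\lambda\Psi_\lambda)\rangle=0
\end{equation}
for the connected parts.

At $\lambda=0$ we have the Landau gauge, with the ghost factor $1/p^2$ assigned to the vertex. At $\lambda=1$ the gluon propagator (\ref{Pl}) equals (\ref{P}). Ghost loops then vanish, since no denominator depends on their momentum $\hat p$. This proves (\ref{equiv}) for sufficiently negative ${\rm Re}\,d$.

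The argument so far also covers Wilson loops along piecewise smooth closed curves. After averaging over translations with a test function, such a loop gives vertices which are bounded together with their momentum derivatives. Its expectation value therefore tends to the Landau gauge value at all orders, if $k\to0$ is taken before continuing in $d$.

\medskip
{\bf 8.} For vertex functions and local operators the limit $k\to0$ commutes with the continuation. We show this by extending the method of Hepp sectors \cite{Hepp,BM} to the poles (\ref{T}).

Take one term (\ref{alpha}) of a graph made of free and soft lines. Perform the four-dimensional integral at fixed $\alpha$, and call it $I(\alpha)$. It suffices to treat the sector
\begin{equation}
\alpha_1\le\dots\le\alpha_r\le1,\qquad\alpha_j\ge1\quad(j>r).
\end{equation}
For $j\le r$ set $\alpha_j=(\tau_j\cdots\tau_r)^2$, with $\tau\in[0,1]^r$. We claim that $I$ is a Laurent monomial in $\tau$ times a smooth function on the closed cube.

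Call a momentum slow if it is a linear combination of external momenta, momenta of soft lines and momenta of lines with $\alpha_j\ge1$. The integrand decreases rapidly in the slow momenta, uniformly in $\tau$. Go through the other lines in order of decreasing $\alpha_j$. Keep a line if its momentum is independent of the slow momenta and of those already kept. This gives momenta $h_1,h_2,\dots$, with parameters $a_1\ge a_2\ge\dots$, which complete the slow momenta to a basis.

A free line $j\le r$ involves only those $h_i$ with $a_i\ge\alpha_j$, and for these $\sqrt{\alpha_j/a_i}$ is a monomial in $\tau$. In the variables $h_i'=\sqrt{a_i}\,h_i$, the exponent $\sum\alpha_jm_j^2$ is therefore polynomial in $\tau$. It is bounded below by $\sum_ih_i'^2$.

Next we make the poles independent of $\tau$. Any pole involving an $h_i$ belongs to a free line and has zero width. Normalise its form as $h_i+z$, where $z$ involves only slow momenta and the $h_{i'}$ with $i'<i$. For two different such forms, (ii) allows us to use
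\begin{equation}
\frac1{(h_i+z)(h_i+z')}=\frac1{z'-z}\left(\frac1{h_i+z}-\frac1{h_i+z'}\right)
\end{equation}
on the $0$-components. Work downwards from the largest $i$. In each resulting term there remains, for every $i$, a power of at most one form $h_i+z_i$. Put $z_i=0$ if there is none.

For the $0$- and $1$-components we now take $\sqrt{a_i}\,(h_i+z_i)$ as integration variables. They are related to the $h'_i$ and the slow momenta by a triangular map with unit diagonal, polynomial in $\tau$. In these variables $T$ is a monomial in $\tau$ times a $\tau$-independent product (\ref{T}). Its coefficient is a Laurent monomial times a rapidly decreasing function which is smooth in $\tau$.

The $2$- and $3$-components of $h_i'$ run over a lattice of spacing $\mu\sqrt{a_i}$, with periodic colour factors. They do not occur in $T$. We apply Poisson summation to each residue class. This gives $\prod_ia_i^{-1}$ times a series of Fourier transforms of Gaussians times polynomials. The zero mode is smooth in $\tau$. A mode which is non-zero for $h_i$ vanishes with all derivatives as $a_i\to0$, and the series converges with all $\tau$-derivatives.

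The claim about $I$ now follows from (\ref{est}). Each $\tau$-derivative of the smooth factor decays exponentially in the $\alpha_j$ with $j>r$, because $m_j\ge\mu$. It is ${\cal O}(k)$ if the graph contains a factor $R_k$.

Finally, $U=\tilde U\prod_j\tau_j^{2n_j}$ with a polynomial $\tilde U\ge1$, where $n_j$ is the least number of elements of $\{1,\dots,j\}$ in a basis $\cal B$. Indeed, the basis selected in order of decreasing $\alpha$ attains all these minima at once. After integration over the large parameters, the sector integral becomes
\begin{equation}\label{sector}
\int_{[0,1]^r}\prod_jd\tau_j\;\tau_j^{\,e_j-n_j\hat d}\;\Phi(\tau,d),
\end{equation}
with integers $e_j$ and a function $\Phi$ which is smooth in $\tau$ and entire in $d$. If $n_j=0$, none of the lines $1,\dots,j$ was kept. Then $\tau_j$ occurs in no $a_i$, and $e_j\ge0$.

Integration by parts in the remaining $\tau_j$ continues (\ref{sector}) meromorphically to all $d$, with poles in a $k$-independent set. The bound ${\cal O}(k)$ holds locally uniformly away from these poles. The identities of paragraph 7 continue analytically, and Cauchy's formula on a circle around $d=4$ gives the convergence of the Laurent coefficients. This completes the proof of (C).

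As a consequence, the coupling and operator renormalisations which make the right-hand side of (\ref{equiv}) finite also make the left-hand side finite. The minimal subtraction $\beta$-function governing these correlators is thus the covariant one at every loop order. This extends the one-loop check in \cite{LP98,LP02}.

\medskip
{\bf 9.} In summary, a propagator which is finite at $np=0$ does not guarantee a finite flow, and the standard regulators fail at one loop. The regulator (\ref{reg}) gives a ghost-free, translation-invariant flow which is finite at all orders. On the twisted tube the cut-off can be removed, and the dimensionally regularised flow ends at the gauge-invariant correlators of the covariant theory. The singularities found in \cite{Sim,PS} are therefore due to the choice of regulator and do not rule out the axial gauge.

These results are perturbative. The regulator is neither positive nor smooth in $\bp$, so we claim no positive functional measure and no derivative expansion. We have established the limit $k\to0$ on the tube, for any $L$, but not directly on $\mathbb R^4$. Nor have we renormalised the gauge-dependent vertices, or constructed a strictly four-dimensional solution of the mWI at a finite initial scale. The sector representation (\ref{sector}), which isolates their ultraviolet poles, may serve as a starting point for this last problem.

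\end{document}
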